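\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{Computational Differential Privacy without Key Agreement}
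\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties who analyze their joint data can be far more accurate under
computational differential privacy than under statistical differential privacy.
Vadhan asked what assumption such an advantage requires. For XOR and inner
product it is known to require public-key cryptography, and it has been open
whether this is true of every task. We give a negative answer for relativizing
reductions. We define a task on datasets of $n$ records, which asks for the
intersection of two lines in a finite plane, and construct an oracle relative to
which key agreement does not exist, even infinitely often. Relative to this
oracle, a computationally $\eps$-private protocol solves the task with
probability $1-e^{-\Omega(\eps n)}$. Every statistically $(\eps,\delta)$-private
protocol with sufficiently small $\delta$ solves it with probability
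$e^{-\Omega(\eps n)}$, however many rounds it uses.

The task is also solved by a private mechanism whose likelihood matrices all
have rank one. Hence the rank-one relaxation of private protocols, which is
exact for one-bit inputs, can have value close to $1$ when the true value is
close to $0$.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} limits what a statistical analysis can reveal
about any single record of a dataset. A randomized mechanism $\cM$ is
\emph{$(\eps,\delta)$-DP} if, for all datasets $\bx,\bx'$ that differ in one
record and all events $E$,
\begin{equation}\label{eq:dp}
\Pr[\cM(\bx)\in E]\le e^\eps\Pr[\cM(\bx')\in E]+\delta .
\end{equation}
We write $\eps$-DP when $\delta=0$. In the two-party model, Alice and Bob each
hold a dataset, and what each of them sees during a protocol must
satisfy~\eqref{eq:dp} with respect to the other's data. We call this
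\emph{statistical} privacy. \emph{Computational} differential privacy
(CDP)~\cite{BNO,MPRV} asks for protection only against efficient observers.

\medskip\noindent\textbf{The Assumptions behind Computational Privacy.}
With oblivious transfer, the parties can emulate a trusted curator under
CDP~\cite{BNO,MPRV}. Under statistical privacy they cannot. McGregor, Mironov,
Pitassi, Reingold, Talwar, and Vadhan~\cite{MMPRTV} proved that the inner
product of two $n$-bit vectors incurs error $\tilde\Omega(\sqrt n)$, whereas a
curator has constant error. Goyal, Mironov, Pandey, and Sahai~\cite{GMPS} found
gaps for all nontrivial Boolean functions and showed that closing them requires
one-way functions. Vadhan~\cite{Vadhan} then asked for the minimal assumption
under which some task can be solved by a computationally private protocol but by
no statistically private one (see also~\cite[Question~1.2]{HMST}).

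The results on this question have pointed to public-key cryptography. Goyal,
Khurana, Mironov, Pandey, and Sahai~\cite{GKMPS} derived oblivious transfer from
very accurate protocols for XOR. Haitner, Nissim, Omri, Shaltiel, and
Silbak~\cite{HNOSS} derived infinitely-often key agreement from XOR protocols
whose advantage exceeds the statistical optimum by a large enough constant
factor. Haitner, Mazor, Shaltiel, and Silbak~\cite{HMSS} strengthened this
conclusion to oblivious transfer. For inner product, Haitner, Mazor, Silbak, and
Tsfadia~\cite{HMST} obtained key agreement from error $o(\sqrt n)$, and Haitner,
Mazor, Silbak, Tsfadia, and Yan~\cite{HMSTY} obtained oblivious transfer from
error $o(n^{1/6})$. The last two papers name the extension to further
functionalities, or to all of them, as their main open challenge. We study the
most basic form that such an extension could take:
\begin{quote}
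\emph{Does every advantage of computational over statistical privacy in the
two-party model imply key agreement?}
\end{quote}

\medskip\noindent\textbf{Comparison with earlier black-box separations.}
Known separations show that certain primitives are not \emph{sufficient} for
accurate private protocols. Haitner, Omri, and Zarosim~\cite{HOZ} proved this
for random oracles and inner product, and Khurana, Maji, and Sahai~\cite{KMS} for
key agreement and optimally accurate Boolean functions. Our question is whether
key agreement is \emph{necessary}. A negative answer calls for a world that
contains an accurate private protocol and no key agreement.

\medskip\noindent\textbf{Our contributions.}
\textbf{(A)} We show that no relativizing reduction answers the question
positively. Relative to an oracle without infinitely-often key agreement, a CDP
protocol solves a finite task with probability close to $1$, while statistically
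private protocols solve it with probability close to $0$
(Theorem~\ref{thm:main}). Table~\ref{tab:summary} compares this with earlier
results.

\noindent\textbf{(B)} We prove an unconditional lower bound for this task that
holds for any number of rounds (Theorem~\ref{thm:lower}). Together with
Proposition~\ref{prop:pick}, it separates private protocols from private
mechanisms with rank-one likelihoods.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Task & Accuracy under CDP & Consequence\\ \hline
XOR & advantage $C\eps^2$ for a large constant $C$ & oblivious transfer~\cite{HMSS}\\
Inner product & error $o(\sqrt n)$ & key agreement~\cite{HMST}\\
Inner product & error $o(n^{1/6})$ & oblivious transfer~\cite{HMSTY}\\ \hline
Line intersection & success $1-e^{-\Omega(\eps n)}$ &
\begin{tabular}{@{}l@{}}no relativizing construction of\\ key agreement (Theorem~\ref{thm:main})\end{tabular}\\ \hline
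\end{tabular}
\caption{Consequences of accuracy that statistical privacy cannot attain.}
\label{tab:summary}
\end{table}

The following paragraphs describe the result and the ideas in its proof.

\begin{theorem}[informally stated]\label{thm:intro}
For every rational $\eps>0$ and every $\gamma>0$, there are a finite two-party
task and an oracle such that, relative to the oracle,
\begin{enumerate}[label=(\roman*),nosep]
\item an efficient $\eps$-CDP protocol succeeds with probability at least $1-\gamma$;
\item every statistically $(\eps,o(1))$-private protocol succeeds with
probability at most $\gamma$; and
\item key agreement does not exist, even infinitely often.
\end{enumerate}
\end{theorem}

The task depends on neither the oracle nor the security parameter. Oblivious
transfer implies key agreement by a black-box reduction~\cite{GKMRV}, so it does
not exist relative to our oracle either. The theorem is an oracle separation,
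with security against uniform semi-honest adversaries. It does not exclude a
non-relativizing reduction, and it does not construct the protocol from one-way
functions.

\paragraph{A Task with a Rank-One Solution.}
The probability of a transcript is a function of Alice's input times a function
of Bob's. Lower bounds for private protocols usually combine this rank-one
property with~\eqref{eq:dp}~\cite{MMPRTV,GMPS}. Kairouz, Oh, and
Viswanath~\cite{KOV} showed that nothing is lost in this relaxation when each
party holds one bit. A mechanism with rank-one likelihoods is also a natural
candidate for our purpose, because publishing its output leaves independent
inputs independent.

In our task, each party's records are lines in $\F_q^2$, and the parties use
disjoint sets of slopes. If Alice's records all equal $x$ and Bob's all equal
$y$, the parties must output $x\cap y$. The event $x\cap y=z$ is a rectangle: it
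says that $z\in x$ and $z\in y$. After suitable local randomization, publishing
the intersection is private and accurate with about $(\ln q)/\eps$ records.
Protocols need more.

\begin{theorem}[informally stated]
For every fixed $c<4/3$, an $\eps$-DP protocol with at most $c(\ln q)/\eps$
records per party finds the intersection with probability $q^{-\Omega(1)}$.
\end{theorem}

In a protocol, one party must narrow down its line first. Privacy then confines
the useful outputs to points that lie on many of the remaining lines. There are
few such points, and the other party's line is unlikely to meet the first line
at one of them. Partitions into rectangles that no protocol realizes go back to
Kushilevitz~\cite{Kush} and Beaver~\cite{Beaver}, and G\"o\"os, Jayram, Pitassi,
and Watson~\cite{GJPW} proved a quantitative gap for randomized communication.
Stopping a protocol when one party has revealed a prescribed amount is a
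technique used in~\cite{Bennett,MPR}.

\paragraph{An Oracle without Key Agreement.}
The oracle lets the parties commit to their lines and learn only the
intersection. We must prevent one party from learning it while an eavesdropper
cannot, since that would give the parties a secret correlation. We use gradual
release, an idea due to Blum~\cite{Blum} and to Even, Goldreich, and
Lempel~\cite{EGL}. The parties take turns signing the transcript, and each
signature halves the work that anyone needs to obtain the intersection. A party
is therefore never more than a factor of two ahead of the eavesdropper.

To break key agreement, we adapt Barak and Mahmoody's version~\cite{BM} of the
Impagliazzo--Rudich attack~\cite{IR}. Rectangles fit into their analysis.
Signature verification does not, because a valid signature shows only that
\emph{one of} the parties produced it. (Oracles with related tests are studied
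in~\cite{GKMRV,MMP}.) We analyze a process in which the parties announce who
produced each likely signature, and then show that the eavesdropper can predict
these announcements.

\smallskip
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:task} defines
the task, states the main theorem, and gives the rank-one mechanism.
Sections~\ref{sec:lower}, \ref{sec:cdp}, and~\ref{sec:ka} prove the statistical
lower bound, the guarantees of our protocol, and the impossibility of key
agreement, respectively. Section~\ref{sec:learner} proves a technical lemma used
in Section~\ref{sec:ka}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Protocols and Statistical Privacy}

In a protocol, two parties with independent private coins exchange finite
messages, one at a time, and halt with probability $1$. The \emph{transcript}
$\tau$ is the sequence of messages, and $\tau_i$ denotes its first $i$ messages.
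A party's \emph{view} consists of its input, its coins, and the transcript. The
output of a protocol for a data analysis task is a function of the transcript.

\begin{definition}
A protocol is \emph{$(\eps,\delta)$-DP} if, whenever one party's dataset is
fixed, the transcript is an $(\eps,\delta)$-DP function of the other party's
dataset.
\end{definition}

Privacy of the views implies this condition, so our lower bound covers that
definition too. We use the following standard fact.

\begin{lemma}\label{lem:product}
If the inputs are independent, then they are independent given $\tau_i$.
Moreover, a message does not change the posterior of its receiver's input.
\end{lemma}

\begin{proof}
The likelihood of $\tau_i$ is the product of the conditional probabilities of
its messages. Each factor depends only on the sender's input and on the earlier
messages.
\end{proof}

\subsection{Computational Privacy and Key Agreement}

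Relative to an oracle $\cO$, \emph{efficient} means uniform probabilistic
polynomial time with access to $\cO$. We use the simulation-based form of CDP,
which implies the indistinguishability-based form~\cite{MPRV}.

\begin{definition}
A protocol with security parameter $\kappa$ is \emph{$\eps$-CDP} if the
following holds, and also holds with the parties exchanged. For every dataset
$\by$ of Bob there are $\eps$-DP mechanisms $\cM_\kappa$ such that, for every
dataset $\bx$ of Alice, every efficient algorithm distinguishes Bob's view from
$\cM_\kappa(\bx)$ with advantage negligible in $\kappa$.
\end{definition}

\begin{definition}
An \emph{infinitely-often key agreement} is an efficient protocol in which two
parties, on input $1^\lambda$, privately output bits $K_1$ and $K_2$ such that
$\Pr[K_1\ne K_2]$ is negligible, and every efficient eavesdropper who sees the
transcript guesses $K_2$ with probability at most $2/3$ for infinitely many
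$\lambda$.
\end{definition}

\section{The Intersection Task}\label{sec:task}

\subsection{Definition and Main Theorem}

Let $q\ge2$ be a power of two, and split $\F_q$ into two sets of $q/2$ slopes.
Let $X$ and $Y$ be the sets of lines in $\F_q^2$ whose slopes lie in the first
and the second set, respectively. Then $|X|=|Y|=q^2/2$, and every point lies on
exactly $q/2$ lines of each set. Any $x\in X$ and $y\in Y$ meet in exactly one
point, denoted $x\cap y$.

\begin{definition}[Intersection task]
Alice holds $\bx\in X^n$ and Bob holds $\by\in Y^n$. The datasets are
\emph{unanimous} if $\bx=(x,\dots,x)$ and $\by=(y,\dots,y)$. On such datasets, a
protocol \emph{succeeds} if it outputs $x\cap y$. Privacy is required on all
datasets.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\eps>0$ be rational, let $n\ge1/\eps$ be an integer, and let $q$ be the
largest power of two with $q\le e^{6\eps n/7}$. There is an oracle relative to
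which the following hold.
\begin{enumerate}[label=(\roman*)]
\item An efficient $\eps$-CDP protocol succeeds on all unanimous datasets with
probability at least $1-4e^{-\eps n/14}-\mathrm{negl}(\kappa)$.
\item Every $(9\eps/8,\delta)$-DP protocol, efficient or not, succeeds on
uniformly random unanimous datasets with probability at most
$26e^{-\eps n/131}+ne^{2\eps n}\delta$.
\item There is no infinitely-often key agreement.
\end{enumerate}
\end{theorem}

Taking $n$ to be a large constant gives Theorem~\ref{thm:intro}. Part~(ii) holds
for every oracle, since a fixed oracle can be built into an inefficient
protocol. We show that (i) and (iii) each hold with probability $1$ for the
random oracle defined in Section~\ref{sec:oracle}.

\begin{remark}
The gap extends to arbitrarily large datasets with no further restriction on
$\delta$. Concatenate $m$ independent instances and count the expected fraction
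that are solved. Part~(ii) bounds this fraction for every $m$, because the
parties can embed one instance at a random position and sample the others
privately. Running the protocol of part~(i) on each instance is $\eps$-CDP,
because each record belongs to only one instance.
\end{remark}

\subsection{A Private Mechanism with Rank-One Likelihoods}

Put $R=e^{\eps n}$, assume $q\le R$, and let $W=q+\sqrt{qR}$. For a dataset
$\bx\in X^n$, let $c_\ell$ be the number of records equal to $\ell$. The
randomizer $\Pick(\bx)$ outputs $\ell\in X$ with probability proportional to
\[
e^{\eps c_\ell}-1+W/|X| .
\]
Define $\Pick(\by)$ in the same way on $Y$. These weights resemble those of the
exponential mechanism~\cite{MT}. We do not require the chosen line to be
private. We only need to control the probability that it contains a given point
$z$, which is
\begin{equation}\label{eq:az}
a_z(\bx)=\Pr[z\in\Pick(\bx)]
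=\frac{\sum_{\ell\ni z}(e^{\eps c_\ell}-1)+W/q}{\sum_{\ell}(e^{\eps c_\ell}-1)+W}.
\end{equation}

\begin{proposition}\label{prop:pick}
If $\bx$ and $\bx'$ differ in one record, then $a_z(\bx)\le e^\eps a_z(\bx')$
for every $z$. Moreover, $\Pr[\Pick(x,\dots,x)\ne x]\le2\sqrt{q/R}$. The same
holds for datasets over $Y$.
\end{proposition}

\begin{proof}
Suppose that $\bx$ has the record $\ell$ where $\bx'$ has $\ell'\ne\ell$. In
this paragraph, let the counts $c$ refer to the $n-1$ common records, and let
$N$ and $M$ be the numerator and denominator of~\eqref{eq:az} for these counts.
Put $\omega=e^\eps-1$, $u=e^{\eps c_\ell}$, and $v=e^{\eps c_{\ell'}}$. Adding
the record $\ell$ raises its weight by $\omega u$, and adding $\ell'$ raises its
weight by $\omega v$. Therefore
\[
\frac{a_z(\bx)}{a_z(\bx')}
\le\Big(1+\frac{\omega u\,\mathbf 1[z\in\ell]}{N}\Big)\Big(1+\frac{\omega v}{M}\Big)
\le(1+\omega s)(1+\omega t),
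\]
where $s=u/(u-1+W/q)$ and $t=v/(v-1+W)$. The right side is at most $1+\omega$
exactly when $(1+\omega)st\le(1-s)(1-t)$, that is, when
\[
e^\eps uv\le(W/q-1)(W-1).
\]
Since $c_\ell+c_{\ell'}\le n-1$, the left side is at most $R$. The right side is
at least $\sqrt{R/q}\cdot\sqrt{qR}=R$.

On the dataset $(x,\dots,x)$, a line other than $x$ is chosen with probability
at most $W/(R-1+W)\le W/R\le2\sqrt{q/R}$.
\end{proof}

A curator who publishes $\Pick(\bx)\cap\Pick(\by)$ outputs $z$ with probability
$a_z(\bx)\,a_z(\by)$. This mechanism has rank-one likelihoods, is $\eps$-DP, and
succeeds with probability at least $1-4\sqrt{q/R}$.

\section{Statistically Private Protocols}\label{sec:lower}

Part~(ii) of Theorem~\ref{thm:main} follows from a bound for protocols in which
each party holds a single line.

\begin{theorem}\label{thm:lower}
Let $x\in X$ and $y\in Y$ be independent and uniform, and consider a protocol on
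these inputs with transcript $\tau$ and output $z$. Let $R\ge q$ and
$\delta'\ge0$. Suppose that
\[
\Pr[\tau\in E\mid x=\ell]\le R\Pr[\tau\in E]+\delta'
\]
for every $\ell\in X$ and every set $E$, and that the same holds for $y$. Then
\[
\Pr[z=x\cap y]\le17\,(R^3/q^4)^{1/7}+q^2\delta'/R .
\]
\end{theorem}

\begin{proof}
Put $\eta=(32R^3/q^4)^{1/7}$ and $\rho=4R/q^2$. We prove the bound
$10\eta+q^2\delta'/R$, and may assume $\eta<1$. Let $\alpha_i$ and $\beta_i$ be
the posteriors of $x$ and $y$ given $\tau_i$.

\step{Step 1 (Posteriors stay spread out).}
Call $\tau$ \emph{regular} if $\alpha_i(\ell)\le\rho$ and
$\beta_i(\ell')\le\rho$ for all $i$, $\ell\in X$, and $\ell'\in Y$. Let $E_\ell$
be the event that $\alpha_i(\ell)>\rho$ for some $i$. Conditioning on the first
such $i$ gives
\[
\rho\Pr[E_\ell]\le\Pr[E_\ell,\ x=\ell]\le\frac{R\Pr[E_\ell]+\delta'}{|X|}.
\]
Since $\rho=2R/|X|$, we get $\Pr[E_\ell]\le\delta'/R$. The same holds for lines
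of $Y$. Thus $\tau$ is regular except with probability $q^2\delta'/R$.

\step{Step 2 (Retiring lines).}
A line is \emph{heavy} at time $i$ if its posterior probability exceeds
$2\eta/q$, and \emph{light} otherwise. The light lines of one party through any
given point have total probability at most $\eta$. No line is heavy at time $0$,
since $R\ge q$ implies $\eta\ge1/q$.

After each message, consider the sender's heavy lines that have not yet been
retired. If their total posterior probability is at least $\eta$, we
\emph{retire} them permanently. This rule depends only on the transcript so far.
By Lemma~\ref{lem:product}, it maintains the following invariant:
\begin{equation}\label{eq:inv}
\text{each party's unretired heavy lines have total posterior probability less than $\eta$.}
\end{equation}

\step{Step 3 (A retired set has few rich points).}
Suppose that a set $A\subseteq X$ is retired at time $i$. Then
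$\alpha_i(A)\ge\eta$ and $|A|<q/(2\eta)$. Call a point \emph{rich} if it lies on
more than $r=\eta^2/\rho$ lines of $A$. We claim that the number of rich points
is at most
\[
N=\frac{q}{\eta r}=\frac{4R}{\eta^3q}.
\]
First, $N\le r$, because $16R^2/q^3\le16R^3/q^4\le\eta^7\le\eta^5$. Two points
lie on at most one common line. Hence any $m=\lfloor N\rfloor+1$ rich points
would together lie on at least $mr-\binom m2\ge mr/2>q/(2\eta)$ lines of $A$,
which is impossible.

Let $k_\ell$ be the number of rich points on $\ell$. We have
$k_\ell\le1+\binom{k_\ell}2$ and $\sum_\ell\binom{k_\ell}2\le N^2/2$. So if
$\alpha_i(\ell)\le\rho$ for all $\ell$, then
\begin{equation}\label{eq:rich}
\sum_{\ell\in A}\alpha_i(\ell)\,k_\ell\le\alpha_i(A)+\rho N^2/2
=\alpha_i(A)+\eta\le2\alpha_i(A).
\end{equation}

\step{Step 4 (Success after a retirement).}
Condition on $\tau_i$, with $A$ as in Step~3. Consider the event that $\tau$ is
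regular, $x\in A$, $y$ is unretired at time $i$, and $z=x\cap y$. We show that
it has probability at most $4\eta\,\alpha_i(A)$. We may assume that
$\alpha_i(\ell)\le\rho$ for all $\ell$, as the event is empty otherwise. There
are three cases.
\begin{itemize}
\item \emph{The point $z$ is not rich.} Given a complete regular transcript with
such an output, $x$ is a line of $A$ through $z$ with probability at most
$r\rho=\eta^2\le\eta\,\alpha_i(A)$.
\item \emph{The line $y$ is heavy at time $i$.} By~\eqref{eq:inv} and
independence given $\tau_i$, this case has probability at most
$\eta\,\alpha_i(A)$.
\item \emph{The line $y$ is light at time $i$, and $x\cap y$ is rich.} Given
$\tau_i$ and $x=\ell$, this has probability at most $k_\ell\,\eta$.
By~\eqref{eq:rich}, the total is at most $2\eta\,\alpha_i(A)$.
\end{itemize}

\step{Step 5 (Summing up).}
The expected sum of $\alpha_i(A)$ over all of Alice's retirements is the
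probability that $x$ is ever retired, which is at most $1$. So the probability
that $\tau$ is regular, the protocol succeeds, and $x$ is retired while $y$ is
still unretired is at most $4\eta$. The same holds with $x$ and $y$ exchanged.
The two lines cannot be retired at the same time, so in the only remaining case
neither is ever retired. Given the complete transcript, $x$ is an unretired line
through $z$ with probability at most $2\eta$, by~\eqref{eq:inv} and the bound on
light lines. Adding these terms and the probability from Step~1 proves the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Restrict the protocol to unanimous datasets. Apply~\eqref{eq:dp} $n$ times and
average over the inputs. This gives the hypothesis of Theorem~\ref{thm:lower}
with $R=e^{9\eps n/8}$ and $\delta'=nR\delta$. Since $q>e^{6\eps n/7}/2$, we
have $R^3/q^4\le16e^{-3\eps n/56}$. The first term of the bound is therefore at
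most $26e^{-\eps n/131}$. The second is $q^2n\delta\le ne^{2\eps n}\delta$.
\end{proof}

\section{A Computationally Private Protocol}\label{sec:cdp}

From now on $\eps$, $n$, and $q$ are fixed, and implicit constants may depend on
them.

\subsection{The Oracle}\label{sec:oracle}

The following objects are defined for each \emph{level} $\kappa\ge1$, and are
encoded unambiguously as strings.

A \emph{key} is a pair $k=(\ell,r)$ with $\ell\in X\cup Y$ and
$r\in\zo^\kappa$. Its \emph{side} is $A$ if $\ell\in X$, and $B$ otherwise. A
\emph{label} consists of a side and a string in $\zo^{4\kappa}$. A \emph{chain}
of length $j\le\kappa$ is a tuple $T=(\sigma_A,\sigma_B,s_1,\dots,s_j)$, where
$\sigma_A$ and $\sigma_B$ are labels of sides $A$ and $B$, and each
$s_i\in\zo^{4\kappa}$. We write $T_i$ for its prefix of length $i$. The
\emph{difficulty} of $T$ is $2^{\kappa-j}$.

The oracle is determined by a table of independent, uniformly random
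\emph{cells}:
\begin{itemize}[nosep]
\item for each key $k$, a label $\lab(k)$ of the same side;
\item for each key $k$ and string $m$, a signature $\sig(k,m)\in\zo^{4\kappa}$;
\item for each chain $T$ of length $j\ge2$, a password $\pw(T)\in\zo^{\kappa-j}$.
\end{itemize}
Let $\key(\sigma)$ be the lexicographically first key with label $\sigma$, if
there is one. A \emph{claim} is a triple $(\sigma,m,s)$. It is \emph{true} if
$\key(\sigma)$ exists and $\sig(\key(\sigma),m)=s$. The $i$-th claim of a chain
$T$ is $(\sigma_A,T_{i-1},s_i)$ for odd $i$, and $(\sigma_B,T_{i-1},s_i)$ for
even $i$. A chain is \emph{valid} if all of its claims are true.

\begin{definition}[The oracle $\cO$]
The oracle decides a fixed $\mathsf{PSPACE}$-complete language and answers the
following queries.
\begin{itemize}[nosep]
\item $\lab(k)$ and $\sig(k,m)$ return the corresponding cells.
\item $\Ver(\sigma,m,s)$ tells whether the claim is true.
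\item $\Open(T,g)$, for a chain of length at least $2$, returns \textsf{wrong}
if $g\ne\pw(T)$. Otherwise it returns \textsf{invalid} if $T$ is not valid, and
the intersection of the lines in $\key(\sigma_A)$ and $\key(\sigma_B)$ if it is.
\end{itemize}
\end{definition}

There are $O(2^\kappa)$ keys of level $\kappa$, so two of them share a label
with probability $O(2^{-2\kappa})$. By the Borel--Cantelli lemma, for almost
every $\cO$ the labels are distinct at all large levels.

\subsection{The Protocol}

On datasets $\bx,\by$ and security parameter $\kappa\ge2$, the parties proceed
as follows.
\begin{enumerate}[nosep]
\item Alice samples $x\gets\Pick(\bx)$ and Bob samples $y\gets\Pick(\by)$, each
to within statistical distance $2^{-\kappa}$.
\item They choose uniform $r_A,r_B\in\zo^\kappa$, set $k_A=(x,r_A)$ and
$k_B=(y,r_B)$, and exchange $\sigma_A=\lab(k_A)$ and $\sigma_B=\lab(k_B)$.
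\item For $i=1,\dots,\kappa$, Alice sends $s_i=\sig(k_A,T_{i-1})$ if $i$ is odd,
and Bob sends $s_i=\sig(k_B,T_{i-1})$ if $i$ is even.
\item The password of the resulting chain $T_\kappa$ is empty. Alice calls
$\Open$ on this chain and sends the answer, which is the output.
\end{enumerate}

\subsection{Privacy Analysis}

Let $V(x,y)$ be Bob's view of steps 2--4 when the chosen lines are $x$ and $y$.

\begin{lemma}\label{lem:hide}
Suppose that $x\cap y=x'\cap y$. Let $\cD$ be an algorithm of unbounded running
time whose oracle queries have total length at most $t\ge1$. Over the choice of
$\cO$ and all coins, $\cD$ distinguishes $V(x,y)$ from $V(x',y)$ with advantage
$O(t2^{-\kappa})$.
\end{lemma}

\begin{proof}
Let $z=x\cap y$. We compare the execution on $(x,y)$ with an experiment that
depends only on $y$ and $z$.

Sample an oracle $\cO'$, and let Bob use it as in the protocol. Choose
$\sigma_A$ and Alice's signatures uniformly, and let the last message be $z$.
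Run $\cD$ on Bob's view, answering according to $\cO'$ with two changes. First,
a claim with label $\sigma_A$ is deemed true exactly when it is a claim of
$T_\kappa$. Second, if a chain containing the label $\sigma_A$ is valid in this
sense, then opening it with the right password returns $z$. The first claim of
such a chain forces its other label to be $\sigma_B$.

Now choose $k_A=(x,r_A)$ independently. Form $\cO$ from $\cO'$ by setting
$\lab(k_A)=\sigma_A$, setting $\sig(k_A,T_{i-1})=s_i$ for odd $i$, and
resampling all other cells $\sig(k_A,\cdot)$. The oracle $\cO$, the keys, and
the chain are distributed as in the real execution. The last message and all the
answers given to $\cD$ agree with $\cO$, unless one of the following happens.
\begin{itemize}[nosep]
\item In $\cO'$, some key has label $\sigma_A$, or some key other than $k_B$ has
label $\sigma_B$. This has probability $O(2^{-3\kappa})$.
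\item $\cD$ mentions $k_A$, or a label whose first key in $\cO'$ is $k_A$. Since
$r_A$ is independent of the experiment, this has probability $O(t2^{-\kappa})$.
\item $\cD$ mentions a claim $(\sigma_A,m,s)$ for which the resampled cell
$\sig(k_A,m)$ equals $s$. This has probability at most $t2^{-4\kappa}$.
\end{itemize}
The same comparison applies to $x'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
When the labels of level $\kappa$ are distinct, the output is $x\cap y$.
Proposition~\ref{prop:pick} and the inequality
$\sqrt{q/e^{\eps n}}\le e^{-\eps n/14}$ give the stated success probability.

For privacy, fix $\by$. Let $\cM_\kappa(\bx)$ perform step~1 with Alice's sample
drawn exactly, and compute $z=x\cap y$. It then replaces $x$ by the first line
of $X$ through $z$, performs steps 2--4, and outputs Bob's view. Given Bob's
coins in step~1, this is a post-processing of $z$, and each value of $z$ has
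probability $\mathbf 1[z\in y]\,a_z(\bx)$. By Proposition~\ref{prop:pick},
$\cM_\kappa$ is $\eps$-DP for every fixed oracle.

Let $\cM'_\kappa$ be the efficient version that uses Alice's approximate sample.
It is within statistical distance $2^{-\kappa}$ of $\cM_\kappa$. Let $V$ be
Bob's real view and let $V'=\cM'_\kappa(\bx)$. Conditioning on step~1 and
applying Lemma~\ref{lem:hide} shows that, on average over $\cO$, efficient
algorithms distinguish $V$ from $V'$ with advantage
$\mathrm{poly}(\kappa)2^{-\kappa}$.

It remains to fix the oracle. For an efficient $\cD$ with output in $\zo$, put
$\Delta(\cO)=\E[\cD(V)-\cD(V')\mid\cO]$. Let $Z\in\{-1,0,1\}$ be the value of
this difference on fresh samples with the same oracle. Then
\[
\E[\Delta(\cO)^2]=\E[Z\cdot\cD(V)]-\E[Z\cdot\cD(V')]
\le\mathrm{poly}(\kappa)2^{-\kappa},
\]
because an efficient distinguisher can generate $Z$ by itself. By Markov's
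inequality and the Borel--Cantelli lemma, almost every $\cO$ satisfies
$|\Delta(\cO)|\le2^{-\kappa/4}$ for all large $\kappa$. There are countably many
choices of $\cD$ and finitely many datasets, so almost every $\cO$ works for all
of them. Alice's view is handled in the same way, using the second claim of a
chain in place of the first in Lemma~\ref{lem:hide}.
\end{proof}

\section{Impossibility of Key Agreement}\label{sec:ka}

A key agreement protocol need not use $\cO$ as intended. Either party may create
keys of both sides, share keys, or abandon a chain. We call its participants
party~$1$ and party~$2$. This section proves the following theorem and deduces
Theorem~\ref{thm:main}(iii) from it.

\begin{theorem}\label{thm:eve}
Let $\Pi$ be a protocol without inputs that runs in time $t$ relative to $\cO$
and has private outputs $K_1,K_2$. For every $\eta\in(0,1)$, there is an
eavesdropper that runs in time $\mathrm{poly}(t/\eta)$ relative to $\cO$, sees
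the transcript, and outputs $K_E$ with
\[
\Pr[K_E\ne K_2]\le\Pr[K_1\ne K_2]+O(\eta).
\]
The probabilities include the choice of $\cO$, and the eavesdropper is uniform
in $\Pi$, $t$, and $\eta$.
\end{theorem}

\subsection{Logged Processes}

A \emph{logged process} has two parties, a public \emph{log}, and a table of
independent cells with finite ranges. Here the view $V_i$ of party $i$ consists
of its finitely many coins and the cells it has read. The log determines whether
the process halts and, if not, which of the following steps comes next. Every
step is noted in the log.
\begin{itemize}[nosep]
\item \emph{Private read.} One party reads a set of cells determined by its view
and the log. The log does not record this set.
\item \emph{Public read.} A cell determined by the log is added to the log with
its value. The cell is \emph{public} from then on.
\item \emph{Gate.} A function of $(V_1,V_2)$ and the log is added to the log.
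Given the log, each possible value must be characterized by a condition on $V_1$
together with a condition on $V_2$.
\end{itemize}
A \emph{collision} occurs when a party reads a non-public cell that the other
party has already read.

We will insert a \emph{learner} before every step and at the end. It makes
public reads chosen from the log, and may abort. A \emph{checkpoint} is a moment
at which the learner has finished without aborting. The process chooses its next
step at the checkpoint, so it may use what the learner has read. The following
lemma adapts the analysis of Barak and Mahmoody~\cite{BM} to gates. It is proved
in Section~\ref{sec:learner}.

\begin{lemma}\label{lem:learner}
Consider a logged process with boundedly many steps, of which at most $M\ge1$
are private reads. Suppose that each party reads at most $Q$ cells from a fixed
finite set, whatever the log and the values it sees. Let $\nu>0$ and
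$\xi=5MQ\nu$. There is a learner with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item It reads at most $4Q/\nu$ cells in expectation, and only cells that a
party reads with positive probability.
\item A collision occurs with probability at most $\xi$, and the learner aborts
with probability at most $2\xi$.
\item Select a checkpoint by a stopping rule that depends on the log. Let $d$ be
the statistical distance between the law of $(V_1,V_2)$ given the log at that
checkpoint and the product of its marginals, with $d=0$ if no checkpoint is
selected. Then $\E[d]\le6\xi$.
\end{enumerate}
\end{lemma}

\subsection{Emulating the Protocol}

By adding dummy queries and increasing $t$ polynomially, we may assume that
$\Pi$ follows a fixed schedule of at most $t$ \emph{moves}. A move is a message
or a query by a designated party. Queries to the $\mathsf{PSPACE}$ language
count as local computation. We may also assume that, whatever the answers, the
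queries have total length at most $t$, so that they involve at most $t$ claims.
Set
\[
\theta=\frac{\eta}{t^2},\qquad
\Lambda=\frac t\eta,\qquad
H=\Big\lceil\frac{t}{\theta\eta}\Big\rceil,\qquad
I=H(t+1),\qquad
\xi=\Big(\frac\eta I\Big)^2,\qquad
\kappa_0=\Big\lceil\log_2\frac{8I}{\eta}\Big\rceil .
\]
We define a logged process on the cells of $\cO$ that emulates $\Pi$ without
calling $\Ver$ or $\Open$. We use the learner of Lemma~\ref{lem:learner} with
$M=t$, $Q=3t$, and $\nu=\xi/(5MQ)$.

The process begins by publicly reading the labels of all keys of level below
$\kappa_0$. A party that reads $\sig(k,m)$ always reads $\lab(k)$ too. A key is
\emph{public} if its label cell is public. A party \emph{knows} a key if the key
is public or the party has read its label. A party \emph{holds} the claim
$(\sigma,m,s)$ if it has read $\lab(k)=\sigma$ and $\sig(k,m)=s$ for some $k$.
At most $t$ claims are held in the whole run.

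\step{Inquiries.}
An \emph{inquiry} about $(\sigma,m,s)$ works as follows. If some public key has
label $\sigma$, take the first such key $k$, publicly read $\sig(k,m)$, and
record the claim as true or false accordingly. Otherwise, each party announces
whether it holds the claim, which is a gate. The claim is recorded as true if
either party holds it, and as false if not. The first party to announce holding
a claim with label $\sigma$ is the \emph{owner} of $\sigma$, with ties going to
party~$1$.

\step{Openings.}
Suppose that each of the labels $\sigma_A$ and $\sigma_B$ is the label of a
claim recorded as true. For each label, take the first public key with that
label if there is one, and otherwise the first such key read by its owner. An
\emph{opening} of $(\sigma_A,\sigma_B)$ adds the intersection of the lines in
these two keys to the log. The value is $z$ exactly when both lines contain $z$,
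and each line is determined by one view and the log. Thus an opening is a gate.

\step{Order of steps.}
At each checkpoint, apply the first applicable rule, breaking ties
lexicographically.
\begin{enumerate}[nosep]
\item If some cell $\sig(k,m)$ is public but $k$ is not, publicly read $\lab(k)$.
\item If the last claim of a chain is recorded as true and another of its claims
is unrecorded, inquire about that claim.
\item If a chain has length at least $2$, difficulty at most $2\Lambda$, and all
claims recorded as true, and its labels have not been opened, open them.
\item If some unrecorded claim is held by a party with probability at least
$\theta$ given the log, inquire about it. Abort instead if this rule has already
been used $H$ times.
\item Perform the next move of $\Pi$, or halt if none remains.
\end{enumerate}
Each use of rule~4 leads to at most $t$ uses of rule~2, so there are at most $I$
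inquiries.

\step{Moves.}
A message is a gate that depends on one view. A query is answered by the party
itself, as follows.
\begin{itemize}[nosep]
\item For $\lab$ and $\sig$, it reads the cell.
\item For $\Ver(\sigma,m,s)$, if it knows a key with label $\sigma$, it takes
the first such key $k$, reads $\sig(k,m)$, and compares the value with $s$.
Otherwise it answers ``true'' exactly when the claim is recorded as true.
\item For $\Open(T,g)$, it answers \textsf{wrong} if the difficulty exceeds
$\Lambda$. Otherwise it reads $\pw(T)$, evaluates every claim of $T$ as for
$\Ver$, and answers \textsf{wrong} or \textsf{invalid} if appropriate. In the
remaining case, it computes the intersection if it knows keys for both labels,
again taking the first such keys. If it does not, it uses the opening in the
log, or answers $\bot$ if there is none.
\end{itemize}
The cells needed for a query are determined before any of them is read, so each
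query is a single private read.

\begin{lemma}\label{lem:emulate}
Except with probability $O(\eta)$, the process does not abort, the learner reads
at most $4Q/(\nu\eta)$ cells, and all records, openings, and answers agree with
$\cO$.
\end{lemma}

\begin{proof}
We exclude five events of probability $O(\eta)$ and then check correctness.

\step{(E1) An abort, or too many reads by the learner.}
Each use of rule~4 concerns a new claim that is held with conditional
probability at least $\theta$. At most $t$ claims are ever held, so the expected
number of uses is at most $t/\theta$. Markov's inequality and
Lemma~\ref{lem:learner}(a,b) give the bound.

\step{(E2) Two keys of some level $\kappa\ge\kappa_0$ share a label.}
This has probability $O(2^{-2\kappa_0})=O(\xi)$.

\step{(E3) A guessed signature.}
This is the event that a claim of level $\kappa\ge\kappa_0$ is evaluated by a
party or inquired about, and is true although its signature cell has not been
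read before. Given the past, unread cells are uniform. A union bound over the
$O(2^\kappa)$ keys gives probability $O(2^{-3\kappa_0})$ for each of the at most
$t+I$ claims.

\step{(E4) A guessed password.}
This is the event that a party submits the right password for a chain of
difficulty above $\Lambda$. The process never reads such passwords, so the
probability is at most $t/\Lambda=\eta$.

\step{(E5) A party evaluates an unrecorded claim that the other party holds.}
Consider the checkpoint before a move. Rule~4 does not apply, so the other party
holds any given unrecorded claim with probability less than $\theta$. The at
most $t$ claims to be evaluated are determined by the log and the moving party's
view. Under the product of the marginals, the event therefore has probability at
most $t\theta$. By Lemma~\ref{lem:learner}(c), the total over all moves is at
most $t(t\theta+6\xi)=O(\eta)$.

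\step{Correctness.}
Assume that none of these events occurs. Whenever the process selects a key with
label $\sigma$, it selects $\key(\sigma)$: below level $\kappa_0$ all keys are
public, and from level $\kappa_0$ on the labels are distinct.

Consider a true claim at the moment it is evaluated or inquired about, and
suppose that its key is not public. Its level is at least $\kappa_0$, so by~(E3)
its signature cell has been read. By rule~1, that read was private. Hence a
party holds the claim. Conversely, every held claim whose key is not public is
true, by~(E2). It follows that all records and openings are correct. With~(E5),
it also follows that the parties evaluate all claims correctly.

By~(E4), only one case of $\Open(T,g)$ remains. Here $T$ is valid, has length
$j$ and difficulty at most $\Lambda$, and the party does not know the key of one
of its labels. Then the level is at least $\kappa_0\ge3+\log_2\Lambda$, so
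$j\ge3$. The last claim of $T$ with the unknown label has index
$j'\in\{j-1,j\}$. The party evaluated it as true without knowing its key, so it
is recorded as true. By rule~2, all claims of $T_{j'}$ are recorded, and they
are recorded as true because $T$ is valid. This chain has length at least $2$
and difficulty at most $2\Lambda$. By rule~3 its labels have been opened, so the
party's answer is correct.
\end{proof}

\subsection{The Eavesdropper}

\begin{proof}[Proof of Theorem~\ref{thm:eve}]
Run $\Pi$ and the logged process with the same table and the same coins. By
Lemma~\ref{lem:emulate}, they have the same messages and outputs except with
probability $O(\eta)$. The eavesdropper reconstructs the log step by step.
\begin{itemize}[nosep]
\item She copies messages from the transcript, and reads labels and signatures
by querying $\cO$.
\item She reads a password by calling $\Open$ on all candidates until the answer
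is not \textsf{wrong}. The learner only asks for passwords of difficulty at most
$\Lambda$.
\item She performs an opening by trying the at most $2\Lambda$ passwords of the
chain in rule~3.
\item When the parties should make announcements about a claim, she calls
$\Ver$. If the claim is false, she writes that neither party holds it. If it is
true, she computes the probability $p_i$ that party $i$ holds it, given the log.
She writes that only the party with the larger $p_i$ holds it.
\end{itemize}
She gives up if her log is impossible, if the process aborts, or if the learner
exceeds $4Q/(\nu\eta)$ reads. Otherwise she samples a view of party~$1$ given the
final log, and outputs the corresponding key.

Under the conclusion of Lemma~\ref{lem:emulate}, her log can first deviate only
at an announcement, and only if the party with the smaller $p_i$ holds the
claim. Consider the $j$-th inquiry of the logged process, and set $p_1=p_2=0$ if
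it does not occur or involves no announcements. If both parties hold a claim
whose label has no public key, then either a collision or~(E2) has occurred.
This has probability $O(\xi)$. By Lemma~\ref{lem:learner}(c),
$\E[p_1p_2]=O(\xi)$, and therefore
\[
\E[\min(p_1,p_2)]\le\sqrt{\E[p_1p_2]}=O(\eta/I).
\]
Summing over the at most $I$ inquiries, her log is correct except with
probability $O(\eta)$.

Now apply Lemma~\ref{lem:learner}(c) at the final checkpoint. Replacing party
$1$'s view by an independent sample given the log increases the probability of
disagreement by at most $6\xi$. This proves the stated inequality.

The log has length $\mathrm{poly}(t/\eta)$, including the $O(2^{\kappa_0})$
initial reads. Every conditional probability used by the process or the learner
is a ratio of sums over pairs of views of polynomial length. The log lists the
steps taken, so each term can be computed in polynomial space. Thus the
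eavesdropper can make all of her choices, and draw her final sample to within
distance $\eta$, using the $\mathsf{PSPACE}$ part of $\cO$.
\end{proof}

\subsection{Fixing the Oracle}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\Pi$ be an efficient protocol, and let $e_\lambda(\cO)$ be its probability
of disagreement with a fixed oracle. Define $\Pi'$ as follows. Party~$1$
simulates $\lambda^3$ independent executions of $\Pi$ and announces whether all
of them ended in agreement. If so, the parties run $\Pi$. Otherwise both output
$0$. The probability of disagreement in $\Pi'$ is
$\E[e_\lambda(1-e_\lambda)^{\lambda^3}]\le\lambda^{-3}$.

Theorem~\ref{thm:eve} with $\eta=\lambda^{-3}$ gives an efficient eavesdropper
that fails on $\Pi'$ with probability $O(\lambda^{-3})$. Use her against $\Pi$
by prefixing a positive announcement to the transcript, and let $f_\lambda(\cO)$
be her failure probability. Given $\cO$, the simulated executions are
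independent of the real one. Hence
$\E[(1-e_\lambda)^{\lambda^3}f_\lambda]=O(\lambda^{-3})$, and so
\[
\Pr_{\cO}\big[e_\lambda\le\lambda^{-3}/2\ \text{ and }\ f_\lambda>1/10\big]
=O(\lambda^{-3}).
\]
By the Borel--Cantelli lemma, for almost every $\cO$ this event occurs for only
finitely many $\lambda$. For such an oracle, either $e_\lambda$ is not
negligible, or the eavesdropper succeeds with probability at least $9/10$ for
all large $\lambda$. There are countably many efficient protocols, so almost
every $\cO$ admits no infinitely-often key agreement.
\end{proof}

\section{Construction of the Learner}\label{sec:learner}

We now prove Lemma~\ref{lem:learner}. The choice of cells and the minimum-degree
argument are those of Barak and Mahmoody~\cite{BM}.

\begin{proof}[Proof of Lemma~\ref{lem:learner}]
At any moment, let $\Good$ be the event that every cell read by both parties is
currently public. If $\Good$ fails, a collision has occurred. The learner
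repeats the following. If $\Pr[\Good\mid\text{log}]<1/2$, it aborts. Otherwise
it looks for a non-public cell that has been read by a party with probability at
least $\nu$, given the log and $\Good$. It publicly reads the first such cell,
and finishes if there is none.

\step{Step 1 (Number of reads).}
Given the log, each cell chosen by the learner has been read by a party with
probability at least $\nu/2$. The chosen cells are distinct, and the parties
read at most $2Q$ cells. This proves~(a).

\step{Step 2 (Product structure).}
Put $\zeta=Q\nu$. We may assume $\zeta\le1/5$, since otherwise $\xi>1$ and (b)
and (c) are trivial. Fix the log at a checkpoint. Call views $V_1$ and $V_2$
\emph{adjacent} if they contain no common non-public cell.

A run produces this log and a given pair of views exactly when three conditions
hold. Each view contains the reads prescribed by its coins and the log; every
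gate has its logged value; and the coins and the table agree with the views and
the log. The first two conditions split into a condition on $V_1$ and a
condition on $V_2$. For adjacent views, the probability of the third is a
function of $V_1$ times a function of $V_2$, because the coins and the cells are
independent. Consequently, the law $\mu$ of the views given the log and $\Good$
is a product distribution $\pi_1\times\pi_2$ conditioned on adjacency.

\step{Step 3 (Most pairs are adjacent).}
Let $p>0$ be the probability of adjacency under $\pi_1\times\pi_2$. The
\emph{degree} of a view in the support of $\pi_1$ or $\pi_2$ is the measure of
its neighbors under the other distribution. Let $u$ be a view of minimum degree
$h$ among both supports.

Under $\mu$, each non-public cell has been read with probability less than
$\nu$. Since $u$ contains at most $Q$ cells, the adjacent pairs that involve a
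non-neighbor of $u$ have $\mu$-measure at most $\zeta$. Their product measure is
thus at most $\zeta p$. The non-neighbors have measure $1-h$ and degree at least
$h$, so $(1-h)h\le\zeta p$. The other adjacent pairs have product measure at
most $h$, so $p\le h+\zeta p$. Combining these inequalities,
\[
1-h\le\frac{\zeta}{1-\zeta}\le2\zeta .
\]
Hence $p\ge h\ge1-2\zeta$, and $\mu$ is within statistical distance $2\zeta$ of
$\pi_1\times\pi_2$.

\step{Step 4 (Collisions and aborts).}
Suppose that party~$2$ is about to read a set $C(V_2)$ of at most $Q$ cells; the
case of party~$1$ is symmetric. For each fixed set $C$ of at most $Q$ cells,
$V_1$ contains a non-public cell of $C$ with probability at most $\zeta$ under
$\mu$, and hence at most $3\zeta$ under $\pi_1$. So $V_1$ contains a non-public
cell of $C(V_2)$ with probability at most $3\zeta$ under $\pi_1\times\pi_2$, and
at most $5\zeta$ under $\mu$.

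The event $\Good$ holds just before the first collision. Summing over the
private reads bounds the probability of a collision by $5M\zeta=\xi$. Given a
log at which the learner aborts, a collision has occurred with probability more
than $1/2$. This proves~(b).

\step{Step 5 (Independence).}
At a checkpoint, the law of the views given the log is within distance
$\Pr[\neg\Good\mid\text{log}]+2\zeta$ of $\pi_1\times\pi_2$. It is therefore
within three times this distance of the product of its own marginals. Averaging
over the logs at which the stopping rule stops gives
$\E[d]\le3(\xi+2\zeta)\le6\xi$, which proves~(c).
\end{proof}

\end{document}
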